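\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

\title[State sum HQFTs via bisections and general position]{State sum HQFTs with target a 2-type via bisections and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"ozer and Virelizier showed that state sums over a spherical fusion category graded by a crossed module $\chi$ define a 3-dimensional homotopy quantum field theory with target $B\chi$. We give a short proof of their theorem, for all skeletons and over any commutative ring. It needs neither gauge transformations nor the theorems of Pachner and Matveev--Piergallini.
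\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A 3-dimensional homotopy quantum field theory (HQFT) with target a space $X$, in the sense of Turaev \cite{Tu}, assigns modules to surfaces mapped to $X$ and linear maps to cobordisms mapped to $X$. State sums are one source of such theories. When $X$ is a point, they are due to Turaev--Viro \cite{TV} and Barrett--Westbury \cite{BW}. When $X$ is aspherical, they are due to Turaev--Virelizier \cite{TVi1}.

S\"ozer and Virelizier \cite{SV1} treated a connected homotopy 2-type, presented as the classifying space $B\chi$ of a crossed module $\chi$. They start from a spherical $\chi$-fusion category whose neutral component has invertible dimension. Their main result \cite[Theorems 7.1, 9.3, 9.5]{SV1} is that its state sum on a labeled skeleton of a 3-manifold depends only on the homotopy class of maps to $B\chi$ represented by the labels, and that these state sums form an HQFT. We reprove this result under the same hypotheses (Theorems~\ref{thm-inv} and~\ref{thm-hqft}).

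The proof in \cite{SV1} has three topological steps. Homotopy classes are described as orbits of labelings under a gauge group. The moves relating two skeletons, which rest on the Matveev--Piergallini theorem \cite{Ma}, are lifted to labelings. Each gauge transformation is then written as a sequence of lifted moves. The later work \cite{SV2} on Heegaard diagrams also uses gauge classes and labeled moves. Feng and Liu \cite{FL} recover the HQFT from their alterfold theory in arbitrary dimension, over $\mathbb{C}$ and when $\chi$ has finite kernel and image.

Our proof has none of these steps. On a cell decomposition $K$, the state sum of a map does not change under homotopies fixed on the 1-skeleton of $K$. Suppose we are given two cell decompositions of a closed 3-manifold, with labels coming from two homotopic maps. In general position their 1-skeletons are disjoint. We can then stop the homotopy at time $0$ on the first 1-skeleton and at time $1$ on the second, and obtain \emph{one} map which induces both labelings. It remains to change the decomposition while the map stays fixed. This is done by cutting cells in two, and each of the three kinds of cut is one identity in the category. A collar reduces the case with boundary to the same argument.

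Bisections of cells go back to early combinatorial topology, see \cite{Si}. Lemma~\ref{lem-chain} is essentially a theorem of Kirillov \cite{Ki}, who deduces it from Alexander's theorem on stellar moves. We prove it directly by the classical device of cutting with hyperplanes (compare \cite{LR}). Such moves were applied to ungraded state sums in \cite{GOP,KB}, and Lemma~\ref{lem-bisect} is a graded form of the computations of Kirillov and Balsam. Lemmas~\ref{lem-alg}, \ref{lem-split}, and~\ref{lem-strat} are variants of facts in \cite{TVi1,TVi2,SV1}, proved again here, and Section~\ref{sec-hqft} is the usual projector construction. What we believe to be new is the interpolation (Lemma~\ref{lem-interp}) which makes homotopy invariance follow from subdivision invariance.

Section~\ref{sec-alg} contains the algebra we need and Section~\ref{sec-top} the topology. We define the state sum in Section~\ref{sec-sum}, prove its invariance in Section~\ref{sec-inv}, and build the HQFT in Section~\ref{sec-hqft}.

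The ground ring $\kk$ is commutative and nonzero. Manifolds, graphs, polyhedra, and homeomorphisms are piecewise linear (PL), which is no loss in dimension at most 3. We take only definitions from \cite{SV1}. We use the isotopy invariance of the graphical calculus in a pivotal category \cite[Theorem~2.6]{TVi2}, the fact that a PL sphere in $\mathbb{R}^3$ bounds a ball, and the basic results on common subdivisions, regular neighborhoods, and general position \cite{RS}.

\section{Categories graded by a crossed module}\label{sec-alg}

From now on, $\chi\colon E\to H$ is a crossed module, with action written $(h,e)\mapsto{}^he$.

\subsection{Spherical $\chi$-fusion categories}\label{sec-cat}
We fix a spherical $\chi$-fusion category $\cc$ over $\kk$ \cite[Section~4]{SV1}. It is a $\kk$-linear pivotal category with gradings $\Hom(X,Y)=\bigoplus_{e\in E}\Hom^e(X,Y)$ and with a class of homogeneous objects, each having a degree in $H$. We say that an object $X$ has degree $|X|=h$ if it is a direct sum of homogeneous objects of degree $h$, with injections and projections of degree~1. All objects below have a degree. The definition gives the following properties, and we use no others.
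\begin{enumerate}
\item We have $|\un|=1$, $|X\otimes Y|=|X||Y|$, and $|X^*|=|X|^{-1}$. Also $\Hom^e(X,Y)=0$ unless $|Y|=\chi(e)|X|$.
\item Identities, monoidal constraints, and (co)evaluations have degree 1. If $u$ has source $X$ and degree $e$, and $w$ has degree $e'$, then $w\circ u$ (when defined) has degree $e'e$ and $u\otimes w$ has degree $e\,{}^{|X|}e'$.
\item The left and right traces of an endomorphism of degree 1 are equal.
\item There is a set of objects $I=\coprod_{h\in H}I_h$ containing $\un$, where $I_h$ is finite, nonempty, and made of objects of degree $h$. For $i,j\in I$, the module $\Hom^1(i,j)$ is free on $\id_i$ if $i=j$ and is zero otherwise.
\item For each $e\in E$, each object $X$ has an \emph{$e$-decomposition}. This is a finite family of objects $i_a\in I$ and morphisms $p_a\in\Hom^{e^{-1}}(X,i_a)$, $q_a\in\Hom^e(i_a,X)$ such that $p_aq_{a'}=\delta_{a,a'}\id_{i_a}$ and $\sum_aq_ap_a=\id_X$.
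\end{enumerate}
We identify $\End^1(i)$ with $\kk$ for $i\in I$. The morphisms of degree 1 form an ordinary spherical category, so dimensions lie in $\kk$, are additive and multiplicative, and satisfy $\dim(X^*)=\dim(X)$. We assume that the dimension of the neutral component,
\[
\Delta=\sum_{i\in I_1}\dim(i)^2,
\]
is invertible in $\kk$.

\subsection{Contraction vectors}\label{sec-contr}
Take an $e$-decomposition of $X$ and $i\in I$. By (d) and~(e), the $q_a$ with $i_a=i$ form a basis of $\Hom^e(i,X)$, and the corresponding $p_a$ form the dual basis of $\Hom^{e^{-1}}(X,i)$ for the composition pairing. When $e=1$, we denote their number by $N^i_X$. The \emph{contraction vector}
\[
\ast_{X,e}=\sum_{i_a=\un}q_a\otimes p_a\in\Hom^e(\un,X)\otimes_\kk\Hom^{e^{-1}}(X,\un)
\]
corresponds to the identity of $\Hom^e(\un,X)$, so it does not depend on the decomposition. Let $p\colon X\to Y$ and $q\colon Y'\to X$ have degree 1. Composing the two factors of $\ast_{X,e}$ with $p$ and $q$ gives the tensor of the map $\Hom^e(\un,Y')\to\Hom^e(\un,Y)$ induced by $pq$. In particular,
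\begin{equation}\label{eq-slide}
\sum_{i_a=\un}pq_a\otimes p_aq=
\begin{cases}\ast_{Y,e}&\text{if } pq=\id_Y,\\ 0&\text{if } pq=0.\end{cases}
\end{equation}

\begin{lem}\label{lem-alg}
For $i\in I$, the scalar $\dim(i)$ is invertible and
\begin{equation}\label{eq-bivalent}
\ast_{i\otimes i^*,1}=\dim(i)^{-1}\,\coev_i\otimes\rev_i .
\end{equation}
If $i\in I_{hh'}$ with $h,h'\in H$, then
\begin{equation}\label{eq-omega}
\sum_{j\in I_h,\;k\in I_{h'}}\dim(j)\dim(k)\,N^i_{j\otimes k}=\Delta\dim(i).
\end{equation}
\end{lem}

\begin{proof}
By duality, $\Hom^1(\un,i\otimes i^*)$ is free on the coevaluation $\coev_i$, and $\Hom^1(i\otimes i^*,\un)$ is free on the evaluation $\rev_i$. Their pairing is perfect and $\rev_i\,\coev_i=\dim(i)$. This proves the first assertion.

Set $\Delta_h=\sum_{j\in I_h}\dim(j)^2$. We have $N^i_{j\otimes k}=N^k_{j^*\otimes i}$, and $j^*\otimes i$ has degree $h'$. So $\sum_k\dim(k)N^i_{j\otimes k}=\dim(j)\dim(i)$, and the left side of \eqref{eq-omega} equals $\Delta_h\dim(i)$. Summing first over $j$ gives $\Delta_{h'}\dim(i)$ instead. Since $I_{hh'}\neq\emptyset$, we get $\Delta_h=\Delta_{h'}$ for all $h,h'$, and so $\Delta_h=\Delta$.
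\end{proof}

\section{Cellulations and maps}\label{sec-top}

In this section, $M$ is any compact polyhedron. The category $\cc$ plays no role.

\subsection{Cellulations and bisections}
A \emph{cellulation} of $M$ is a finite CW-decomposition with the following property, stated by induction on the dimension. Each $n$-cell has a PL characteristic map defined on a convex $n$-polytope $Q$, and $\partial Q$ has a cellulation whose open cells are mapped homeomorphically onto open cells. This cellulation of $\partial Q$ may be unrelated to the faces of $Q$. These are the PLCW decompositions of \cite{Ki}. If we subdivide the $m$-skeleton $K^{(m)}$ of a cellulation $K$ and keep the higher cells, we again have a cellulation, since the subdivision pulls back to each $\partial Q$.

A \emph{bisection} of an $n$-cell cuts $Q$ into two balls along a properly embedded $(n-1)$-ball whose boundary is a subcomplex of $\partial Q$. The cell is replaced by two $n$-cells and one $(n-1)$-cell, and no other cell changes. A \emph{chain} is a finite sequence of cellulations in which consecutive terms differ by a bisection or its inverse.

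\begin{lem}\label{lem-chain}
Any two cellulations $K_0,K_1$ of $M$ are joined by a chain in which each term subdivides $K_0$ or $K_1$.
\end{lem}

\begin{proof}
We use induction on $n=\dim M$, the case $n=0$ being trivial. The characteristic maps are PL, so there is a triangulation $T$ of $M$ which subdivides $K_0$ and $K_1$ and pulls back to a linear triangulation of each characteristic polytope. It suffices to join $K\in\{K_0,K_1\}$ to $T$ through subdivisions of $K$.

By induction, any subdivision of the $(n-1)$-skeleton of a cellulation is achieved by a chain of subdivisions of that cellulation. Hence so is cutting an $n$-cell along a hyperplane $\Pi$ of its polytope $Q$: first subdivide the $(n-1)$-skeleton so that the image of $\Pi\cap\partial Q$ is a subcomplex, and then bisect. The two new $n$-cells are parametrized by the two convex halves of $Q$.

In the polytope of each $n$-cell of $K$, consider the hyperplanes spanned by the $(n-1)$-simplices of $T$. Cut along all of them in turn, starting once from $K$ and once from $T$. In both cases the final open $n$-cells are the chambers of these hyperplane arrangements. The two final $(n-1)$-skeletons are thus cellulations of the same polyhedron, and the induction hypothesis joins them.
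\end{proof}

\subsection{Maps to the classifying space}
The classifying space $B\chi$ is a CW-complex with a single 0-cell $x$. It has a subcomplex $BH$ containing all the 1-cells such that the boundary map $\pi_2(B\chi,BH,x)\to\pi_1(BH,x)$, with the usual action, is the crossed module $\chi$ (see \cite{BH}).

Let $G$ be a finite graph in $M$. A \emph{$G$-map} is a continuous map $M\to B\chi$ which sends $G$ into $BH$ and the vertices of $G$ to $x$. A \emph{$G$-homotopy} is a homotopy through $G$-maps.

\begin{lem}\label{lem-refine}
Let $G\subset G'$ be graphs in $M$ such that each vertex of $G$ is a vertex of $G'$. Then each $G$-map is $G$-homotopic to a $G'$-map.
\end{lem}

\begin{proof}
Move the images of the new vertices to $x$, staying inside $BH$ for those which lie on $G$. Extend this homotopy over $G$ with values in $BH$, fixing the old vertices, and then over $G'$. Next push the remaining edges into $BH$, relative to their endpoints, by cellular approximation. Finally extend the homotopy over $M$.
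\end{proof}

\begin{lem}\label{lem-interp}
Let $G_0,G_1$ be graphs in $M$ whose intersection is a common subgraph $\sigma$, possibly empty. Let $f_0$ be a $G_0$-map and $f_1$ a $G_1$-map. If $f_0$ and $f_1$ are $\sigma$-homotopic, then some map $f$ is both $G_0$-homotopic to $f_0$ and $G_1$-homotopic to~$f_1$.
\end{lem}

\begin{proof}
Let $\Phi$ be a $\sigma$-homotopy from $f_0$ to $f_1$, and let $S$ be the set of vertices of $\sigma$. For $m=0,1$, let $A_m$ be $G_m$ with the open edges of $\sigma$ removed. These are closed sets with $A_0\cap A_1=S$. So there is a continuous function $t\colon M\setminus S\to[0,1]$ equal to $m$ on $A_m\setminus S$. Set
\[
\Phi_m(y,\lambda)=\Phi\bigl(y,\,(1-\lambda)m+\lambda\,t(y)\bigr)\quad\text{for } y\notin S,
\]
and $\Phi_m(y,\lambda)=x$ for $y\in S$. This is continuous because $\Phi$ sends the compact set $S\times[0,1]$ to $x$. The homotopy $\Phi_m$ starts at $f_m$, is stationary on $A_m$, and keeps $\sigma$ in $BH$. So it is a $G_m$-homotopy. The homotopies $\Phi_0$ and $\Phi_1$ end at the same map~$f$.
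\end{proof}

\section{State sums on skeletons}\label{sec-sum}

We recall the state sum of \cite{SV1}, reading the labels directly from a map to $B\chi$.

\subsection{$\chi$-surfaces and $\chi$-manifolds}
A \emph{$\chi$-surface} is a closed oriented surface $\Sigma$ with an oriented graph $\sigma$, which cuts it into polygons having at least two sides, and with a $\sigma$-homotopy class of $\sigma$-maps. A \emph{$\chi$-manifold} $(M,\sigma,g)$ is a compact oriented 3-manifold $M$ with such a graph $\sigma\subset\partial M$ and a $\sigma$-homotopy class $g$ of $\sigma$-maps $M\to B\chi$. Its boundary is a $\chi$-surface. For closed $M$, the class $g$ is an ordinary homotopy class. A \emph{$\chi$-homeomorphism} is a homeomorphism preserving all these data.

\subsection{Skeletons and adapted maps}
A \emph{skeleton} of $(M,\sigma)$ is a compact, purely 2-dimensional polyhedron $P\subset M$ with a graph $P^{(1)}\subset P$, without isolated vertices, such that:
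\begin{enumerate}
\item the components of $M\setminus P$ are open or half-open 3-balls;
\item $P\setminus P^{(1)}$ is a cooriented surface; the compact connected surfaces obtained by cutting $P$ along $P^{(1)}$ are called \emph{regions};
\item near $\partial M$, the polyhedron $P$ is the product of an interval with a subgraph $P\cap\partial M$ of $P^{(1)}$ dual to $\sigma$; each edge leaving $\partial M$ ends at an interior vertex; each region meeting $\partial M$ is a disk, meets it along one edge, and is cooriented by $\sigma$.
\end{enumerate}
Unlike \cite{SV1}, we allow interior edges of valence one. By vertices and edges of $P$ we mean those of $P^{(1)}$ not contained in $\partial M$.

A regular neighborhood $N$ of $P$ consists of a ball $B_v$ for each vertex $v$, a \emph{tube} $D^2\times[0,1]$ for each edge, and a \emph{slab} $r\times[-1,1]$ for each (slightly shrunk) region $r$. By (a), the closure of $M\setminus N$ consists of balls, each meeting $\partial M$ in one disk or not at all. We call them the \emph{outer balls}. We choose $N$ so that $\sigma$ meets it only in fibers $\{y\}\times[-1,1]$ of slabs.

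A map $f\colon M\to B\chi$ is \emph{adapted} to $P$ if it sends the outer balls to $x$ and, on each slab, is the projection to $[-1,1]$ followed by a loop in $BH$. The class of this loop is the \emph{label} $\alpha(r)\in H$ of the region. For an oriented edge $\ell$, take a meridian disk of its tube, oriented so that $\ell$ crosses it positively and based at a point of an outer ball. The class of $f$ on this disk is the \emph{label} $\beta(\ell)\in E$. A \emph{$\chi$-skeleton} of $(M,\sigma,g)$ is a pair $(P,f)$ with $f\in g$ adapted to $P$.

This includes all the $\chi$-skeletons of \cite[Sections 6.7 and 9.4]{SV1}. Indeed, a labeling $(\alpha,\beta)$ is there said to represent $g$ if $g$ contains a certain map built from it. On a spine of the union of the slabs and outer balls, that map is given by loops representing the $\alpha(r)$, and its classes on the disks dual to the edges are the $\beta(\ell)$. Precomposing it with a deformation which collapses this union onto the spine gives an adapted map in $g$ with labels $(\alpha,\beta)$.

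\subsection{Multiplicity modules}
Let $(P,f)$ be a $\chi$-skeleton. A \emph{coloring} $c$ assigns to each region $r$ an object of degree $\alpha(r)$. It is an \emph{$I$-coloring} if its values lie in $I$. For an oriented edge $\ell$, let $X_\ell$ be the tensor product of the colors met along the boundary of the meridian disk, where a color is dualized if its slab is crossed against the coorientation. Set
\[
V(\ell)=\Hom^{\beta(\ell)}(\un,X_\ell).
\]
Moving the basepoint past the first factor $Y$ of $X_\ell=Y\otimes Y'$ acts on $\beta(\ell)$ by $|Y|^{-1}$. By \ref{sec-cat}(b), the pivotal rotation $\Hom(\un,Y\otimes Y')\to\Hom(\un,Y'\otimes Y)$ acts on degrees in the same way. We use these rotations to identify the modules given by the various basepoints. Duality identifies $V(-\ell)$ with $\Hom^{\beta(\ell)^{-1}}(X_\ell,\un)$, so we have a contraction vector
\[
\ast_\ell=\ast_{X_\ell,\beta(\ell)}\in V(\ell)\otimes V(-\ell).
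\]
By \ref{sec-cat}(c), the pairing of these two modules, and hence $\ast_\ell$, depends neither on the basepoint nor on the orientation of $\ell$.

Likewise, an \emph{$I$-coloring} $b$ of a $\chi$-surface $\Sigma$ assigns to each edge of $\sigma$ an object of $I$ whose degree is the class of the map on that edge. Each polygon $F$, oriented opposite to $\Sigma$, has a class $\beta(F)\in E$ and an object $X_F$ read along $\partial F$. Set
\[
V(\Sigma,b)=\bigotimes_F\Hom^{\beta(F)}(\un,X_F).
\]
The pairings identify $V(-\Sigma,b)$ with the dual of $V(\Sigma,b)$. Note that $V(\emptyset)=\kk$.

\subsection{Link graphs}
The \emph{link graph} of a vertex $v$ is $\Gamma_v=P\cap\partial B_v$. We call its edges \emph{strands}, and orient $\partial B_v$ as the boundary of the exterior of $B_v$. A coloring of $P$ colors the strands. The vertices of $\Gamma_v$ correspond to the oriented edges $\ell$ starting at $v$. Decorate each of them with an element of $V(\ell)$.

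\begin{lem}\label{lem-degree}
Let $R\subset\partial B_v$ be a rectangle whose boundary misses the tubes and meets the slabs only in fibers on its top and bottom sides. Then the morphism represented by the diagram $\Gamma_v\cap R$ has degree $[f|_R]\in E$, where $R$ is oriented clockwise and based on its left side.
\end{lem}

\begin{proof}
Put the diagram in generic position. Cut it into horizontal strips, and cut each strip into rectangles containing one vertical strand, one cup, one cap, or one vertex with all its strands going up. For a vertex, the assertion is the definition of $V(\ell)$. In the other cases the degree is 1 and the rectangle is mapped into $BH$.

Now take two rectangles of classes $e$ and $e'$. If the second lies on top of the first, their union has class $e'e$. If it lies to the right, the union has class $e\,{}^he'$, where $h$ is the class of the bottom side of the first. (Both identities can be checked on boundary loops, because $\pi_2(R,G)\cong\pi_1(G)$ for a connected graph $G\subset R$.) These are the rules~\ref{sec-cat}(b).
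\end{proof}

Suppose that $R$ contains all the vertices of $\Gamma_v$. Then $[f|_R]=1$, since $R$ can be pushed across $B_v$ onto the complementary disk, which $f$ maps into $BH$. So the whole graph $\Gamma_v$, drawn in the plane by deleting a point of the sphere, evaluates to an element of $\End^1(\un)=\kk$. Moving the deleted point across a strand exchanges the left and right traces of the endomorphism obtained by cutting that strand. This endomorphism has degree 1 for the same reason, so the value is unchanged by \ref{sec-cat}(c). We obtain a linear form
\[
\mathbb{F}_v\colon\bigotimes_{\ell\text{ starting at }v}V(\ell)\to\kk .
\]

\subsection{The state sum}
Fix an $I$-coloring $b$ of $\partial M$. Let $c$ be a coloring of $P$ which extends $b$, meaning that it agrees with $b$ on the regions meeting $\partial M$. Apply all the forms $\mathbb{F}_v$ to the tensor product of the vectors $\ast_\ell$ over the unoriented edges of $P$. The factors which remain belong to the oriented edges starting on $\partial M$, so the result is a vector $|c|\in V(\partial M,b)$. Set
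\begin{equation}\label{eq-sum}
Z(P,f)=\Delta^{-|M\setminus P|}\sum_c\Bigl(\prod_r\dim(c(r))^{\Eul(r)}\Bigr)\,|c|\ \in V(\partial M,b).
\end{equation}
Here $|M\setminus P|$ is the number of components of $M\setminus P$, the sum is over the $I$-colorings extending $b$, the product is over all regions, and $\Eul$ is the Euler characteristic.

\begin{thm}\label{thm-inv}
Every $\chi$-manifold $(M,\sigma,g)$ has a $\chi$-skeleton $(P,f)$. The vector $|M,\sigma,g,b|_\cc=Z(P,f)$ does not depend on the $\chi$-skeleton and is preserved by $\chi$-homeomorphisms. For closed $M$, it is a scalar $|M,g|_\cc\in\kk$ which does not depend on $I$.
\end{thm}

The proof is given in Section~\ref{sec-proof}.

\section{Invariance of the state sum}\label{sec-inv}

In this section, a $\chi$-manifold $(M,\sigma,g)$ and an $I$-coloring $b$ of $\partial M$ are fixed.

\subsection{Changing the color of a region}\label{sec-color}
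Let $(P,f)$ be a $\chi$-skeleton and $r$ a region disjoint from $\partial M$. Fix the colors of the other regions, and write $W(X)$ for the vector $|c|$ when $c(r)=X$.

\begin{lem}\label{lem-add}
If $r$ is a disk, then $W(X)=\sum_{i\in I_{\alpha(r)}}N^i_X\,W(i)$.
\end{lem}

\begin{proof}
The circle $\partial r$ runs alternately along strands of link graphs and along tubes. Take a 1-decomposition of $X$ and insert $\id_X=\sum_aq_ap_a$ in each of these strands. This expands $W(X)$ as a sum over the choices of one index per strand. In each term, push $p_a$ and $q_a$ to the two ends of their strand. The two factors of each contraction vector are then composed with morphisms $p,q$ as in \eqref{eq-slide}. The composite $pq$ is a tensor product of identities and of one morphism $p_aq_{a'}$, or its dual, for each passage of $\partial r$ along the tube. Here $a,a'$ are the indices of the two strands joined by that passage. By \eqref{eq-slide}, the term vanishes unless consecutive indices agree. As $\partial r$ is connected, all the indices are then equal to some $a$, and the term is $W(i_a)$.
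\end{proof}

When there is a single summand, this argument applies to every region. So an isomorphism of degree 1 between two colors preserves $|c|$, up to the induced isomorphism of $V(\partial M,b)$ if the region meets $\partial M$. Hence \eqref{eq-sum} does not depend on $I$, up to these isomorphisms. It does not depend on the coorientation of an interior region either. Indeed, reversing it amounts to dualizing the color, and duality induces a bijection $I_h\to I_{h^{-1}}$ preserving dimensions.

\subsection{Splitting a vertex}
Let $C\subset\partial B_v$ be a circle which misses the tubes and meets the slabs in a finite nonempty set of fibers. Thicken a disk spanning $C$ in $B_v$ into a tube, dividing $B_v$ into two balls. This decomposition of $N$ belongs to a skeleton $P'$ in which $v$ is stretched into an edge $\ell$. Each of the two new link graphs is obtained from $\Gamma_v$ by shrinking one side of $C$ to a vertex. The slabs and the outer balls are unchanged, so $f$ is adapted to $P'$.

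\begin{lem}\label{lem-split}
We have $Z(P',f)=Z(P,f)$.
\end{lem}

\begin{proof}
Fix a coloring and decorate the vertices of $\Gamma_v$. The two sides of $C$ represent morphisms $u\colon\un\to X_\ell$ and $w\colon X_\ell\to\un$. Each side is homotopic in $B_v$, relative to $C$, to the meridian disk of $\ell$. So $u$ and $w$ have degrees $\beta(\ell)$ and $\beta(\ell)^{-1}$ by Lemma~\ref{lem-degree}. Write $\ast_\ell=\sum_aq_a\otimes p_a$. The new edge and its two endpoints contribute $\sum_a(wq_a)(p_au)=wu$, which is the contribution of $v$.
\end{proof}

\subsection{Enlarging the graph}
Let $P'$ be a skeleton with the same underlying polyhedron as $P$, obtained by enlarging the graph $P^{(1)}$. Carve the new balls and tubes out of the old tubes and slabs. Then $f$ is adapted to $P'$.

\begin{lem}\label{lem-strat}
We have $Z(P',f)=Z(P,f)$.
\end{lem}

\begin{proof}
Inserting a vertex in an edge is the case of Lemma~\ref{lem-split} where $C$ encircles one vertex of a link graph. So we may assume that $n_0$ vertices and $n_1$ edges are added inside one region $r$. The new tubes lie in the old slab, so the new edges have label 1. Their modules have the form $\Hom^1(\un,i\otimes j^*)$, which is zero for $i\neq j$. Hence a coloring contributes only if all the pieces $r'$ of $r$ have the same color $i$. By \eqref{eq-bivalent}, each new edge then gives a factor $\dim(i)^{-1}$ and its two ends disappear from the link graphs. The old vertices evaluate as before, and each new vertex evaluates to $\dim(i)$. We conclude by the equality $\Eul(r)=n_0-n_1+\sum_{r'}\Eul(r')$.
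\end{proof}

\subsection{State sums on cellulations}\label{sec-dual}
A \emph{cellulation of $(M,\sigma)$} is a cellulation $K$ of $M$ whose cells in $\partial M$ are the vertices, edges, and polygons of $\sigma$. Its dual skeleton $K^*$ has a vertex in each 3-cell, an edge through each 2-cell, a disk region across each 1-cell, and an outer ball around each 0-cell.

A map adapted to $K^*$ is a $K^{(1)}$-map, and its labels are its classes on the 1-cells and 2-cells of $K$. Conversely, each $K^{(1)}$-map $f$ is $K^{(1)}$-homotopic to an adapted map $f'$: precompose it with a deformation shrinking the outer balls to the 0-cells and the slabs onto the 1-cells. We set $Z(K,f)=Z(K^*,f')$. It is determined by the labels, so it depends only on the $K^{(1)}$-homotopy class of $f$.

\begin{lem}\label{lem-dual}
For each $\chi$-skeleton $(P,f)$, there is a cellulation $K$ of $(M,\sigma)$ such that $f$ is a $K^{(1)}$-map and $Z(P,f)=Z(K,f)$.
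\end{lem}

\begin{proof}
By Lemma~\ref{lem-strat}, we may assume that all regions are disks. If a link graph is disconnected, split the vertex along a circle $C$ meeting all its components. Every piece of the graph on either side of $C$ touches $C$, so the two new link graphs are connected. By Lemma~\ref{lem-split}, we may thus assume that all link graphs are connected.

Each $\Gamma_v$ is then dual to a cellulation of $\partial B_v$. For each edge of $P$ disjoint from $\partial M$, glue the two 2-cells corresponding to its ends. This assembles the balls $B_v$ into a complex $K$ whose dual polyhedron is $P$. Removing cone neighborhoods of the 0-cells of $K$ leaves a copy of $N$. The outer balls are also cones over the components of the frontier of $N$. So $K$ is identified with $M$, as a cellulation of $(M,\sigma)$ with $K^*=P$.
\end{proof}

\begin{lem}\label{lem-bisect}
Let $K'$ be obtained from a cellulation $K$ of $(M,\sigma)$ by bisecting a cell not contained in $\partial M$. If $f\in g$ is a $K'^{(1)}$-map, then $Z(K',f)=Z(K,f)$.
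\end{lem}

\begin{proof}
Bisecting a 3-cell splits the dual vertex, so this case is Lemma~\ref{lem-split}.

Suppose that a 2-cell $F$ is cut into $F_1$ and $F_2$ by a new 1-cell $s$. Base the three disks at the origin of $s$ and write $\partial F=\gamma\gamma'$, $\partial F_1=\gamma s^{-1}$, $\partial F_2=s\gamma'$. If $F_1,F_2$ have labels $e_1,e_2$, then $F$ has label $e_1e_2$. Fix the colors of the old 1-cells, and let $X,Y$ be the objects read along $\gamma,\gamma'$. When $s$ has color $i$, the modules of $F_1$ and $F_2$ are
\[
\Hom^{e_1}(\un,X\otimes i^*)\cong\Hom^{e_1}(i,X)\qquad\text{and}\qquad\Hom^{e_2}(\un,i\otimes Y).
\]
Take an $e_1$-decomposition $(p_a,q_a)$ of $X$. By \ref{sec-cat}(a), the degree of every $i_a$ is the label of $s$. Under the above isomorphism, the pairing for $F_1$ becomes $(p,q)\mapsto\mathrm{tr}(pq)$. So the contraction vector of $F_1$ is $\dim(i)^{-1}\sum_{i_a=i}q_a\otimes p_a$, and its coefficient cancels the weight $\dim(i)$ of $s$.

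At each end of the edge dual to $F$, one vertex of a link graph is replaced by two vertices joined by a strand of color $i$. Compose along these two strands and sum over $i$. Writing $\ast_{i_a\otimes Y,e_2}=\sum_m u_{am}\otimes w_{am}$, we find that $s,F_1,F_2$ together insert, in place of the contraction vector of $F$, the tensor
\[
\sum_{a,m}\bigl((q_a\otimes\id_Y)\,u_{am}\bigr)\otimes_\kk\bigl(w_{am}\,(p_a\otimes\id_Y)\bigr).
\]
By \ref{sec-cat}(b), composing $(p_a\otimes\id_Y,\,q_a\otimes\id_Y)$ with $e_2$-decompositions of the objects $i_a\otimes Y$ gives an $e_1e_2$-decomposition of $X\otimes Y$. So this tensor is $\ast_{X\otimes Y,e_1e_2}$, the contraction vector of $F$.

Suppose finally that a 1-cell is cut into two consecutive 1-cells with labels $h,h'$. Its own label is $hh'$, and the labels of the 2-cells do not change. Its dual region is replaced by two parallel copies, with a new outer ball between them. Coloring these copies by $j$ and $k$ amounts to coloring the old region by $j\otimes k$. With the other colors fixed, we have
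\begin{align*}
\Delta^{-1}\sum_{j,k}\dim(j)\dim(k)\,W(j\otimes k)
&\overset{(i)}{=}\Delta^{-1}\sum_{i,j,k}\dim(j)\dim(k)\,N^i_{j\otimes k}\,W(i)\\
&\overset{(ii)}{=}\sum_i\dim(i)\,W(i),
\end{align*}
where $j\in I_h$, $k\in I_{h'}$, and $i\in I_{hh'}$. Equality $(i)$ is Lemma~\ref{lem-add} and $(ii)$ is \eqref{eq-omega}.
\end{proof}

\subsection{Pinched collars}\label{sec-collar}
The chains of Lemma~\ref{lem-chain} may bisect cells of $\partial M$. We make these cells interior by attaching a collar. Choose a PL function $\rho\colon\partial M\to[0,1]$ vanishing exactly at the vertices of $\sigma$, and set
\[
\widehat M=M\cup\{(y,t)\in\partial M\times[0,1]\mid t\le\rho(y)\},
\]
where $(y,0)$ is identified with $y$. Let $\pi\colon\widehat M\to M$ be the retraction $(y,t)\mapsto y$. It identifies $\partial\widehat M$ with $\partial M$, and this identification extends to a homeomorphism $\widehat M\cong M$. If $M$ is closed, then $\widehat M=M$.

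Let $L$ be a cellulation of $M$ which subdivides the cellulation of $\partial M$ given by $\sigma$. For each open edge or polygon of $\sigma$, add two cells: the graph of $\rho$ over it, and the part of the collar below this graph. We obtain a cellulation $\widehat L$ of $(\widehat M,\sigma)$. If $f$ is an $L^{(1)}$-map, then $f\pi$ is an $\widehat L^{(1)}$-map. A bisection of $L$ is a bisection of a cell of $\widehat L$ not contained in $\partial\widehat M$.

Suppose that $K$ is a cellulation of $(M,\sigma)$. Then $\widehat K^*$ is a copy of $K^*$ whose graph has been enlarged by a parallel copy of $K^*\cap\partial M$. Its labels are those of Lemma~\ref{lem-strat}: the map $f\pi$ sends the bigons of the collar into $BH$, and has the same class on the two copies of an edge or polygon of $\sigma$. Hence
\begin{equation}\label{eq-collar}
Z(\widehat K,f\pi)=Z(K,f).
\end{equation}

\subsection{Proof of Theorem~\ref{thm-inv}}\label{sec-proof}
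If $T$ is a triangulation of $M$ containing a subdivision of $\sigma$, then $\widehat T$ gives a cellulation of $(M,\sigma)$. By Lemma~\ref{lem-refine} and Section~\ref{sec-dual}, some map in $g$ is adapted to its dual. So $\chi$-skeletons exist.

By Lemma~\ref{lem-dual}, we must show that $Z(K_0,f_0)=Z(K_1,f_1)$ whenever, for $m=0,1$, $K_m$ is a cellulation of $(M,\sigma)$ and $f_m\in g$ is a $K_m^{(1)}$-map. Transporting $(K_1,f_1)$ by an ambient isotopy fixed on $\partial M$ changes neither its state sum nor the class of $f_1$. Since $1+1<3$, general position lets us assume that
\[
K_0^{(1)}\cap K_1^{(1)}=\sigma .
\]
(Near a vertex of $\sigma$, the interior 1-cells form cones over two finite subsets of an open disk, and we first make these subsets disjoint.) Lemma~\ref{lem-interp} gives a map $f$ which is $K_m^{(1)}$-homotopic to $f_m$ for both values of $m$.

Join $K_0$ to $K_1$ by a chain as in Lemma~\ref{lem-chain}. Let $G'$ be the union of the 1-skeletons of its terms, regarded as a graph whose vertices include all their 0-cells. By Lemma~\ref{lem-refine} with $G=K_0^{(1)}\cup K_1^{(1)}$, we may assume that $f$ is a $G'$-map. Then
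\[
Z(K_0,f_0)\overset{(i)}{=}Z(K_0,f)\overset{(ii)}{=}Z(\widehat K_0,f\pi)
\overset{(iii)}{=}Z(\widehat K_1,f\pi)\overset{(ii)}{=}Z(K_1,f)\overset{(i)}{=}Z(K_1,f_1).
\]
The equalities $(i)$ hold because the labels are the same, and $(ii)$ is \eqref{eq-collar}. For $(iii)$, apply Lemma~\ref{lem-bisect} in $\widehat M$ to each step of the chain.

A $\chi$-homeomorphism carries a $\chi$-skeleton to a $\chi$-skeleton with the same state sum, so it preserves the invariant. Independence of $I$ was shown in Section~\ref{sec-color}.\qed

\section{The state sum HQFT}\label{sec-hqft}

We now assemble the vectors of Theorem~\ref{thm-inv} into a functor, with the normalization of \cite{SV1}.

\subsection{Cobordisms}
The objects of the category $\Cob_3^\chi$ of \cite[Section~8.4]{SV1} are the $\chi$-surfaces. A morphism $\Sigma_0\to\Sigma_1$ is a $\chi$-manifold with boundary identified with $(-\Sigma_0)\sqcup\Sigma_1$, up to $\chi$-homeomorphisms respecting this identification. Morphisms are composed by gluing, using representative maps which agree on the common surface, and the identities are the cylinders. Disjoint union makes $\Cob_3^\chi$ symmetric monoidal. An \emph{HQFT with target $B\chi$} is a symmetric strong monoidal functor from $\Cob_3^\chi$ to $\kk$-modules.

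\subsection{The functor}
For a $\chi$-surface $\Sigma$, let $n(\Sigma)$ be the number of vertices of its graph. Set $|\Sigma|^\circ=\bigoplus_bV(\Sigma,b)$, where $b$ runs over the $I$-colorings, and write $\dim(b)$ for the product of the dimensions of the colors of the edges. Let $\xi\colon\Sigma_0\to\Sigma_1$ be represented by $(M,\sigma,g)$. Define $|\xi|^\circ\colon|\Sigma_0|^\circ\to|\Sigma_1|^\circ$ by the blocks
\begin{equation}\label{eq-block}
\frac{\Delta^{n(\Sigma_1)}}{\dim(b_1)}\,|M,\sigma,g,b_0\sqcup b_1|_\cc\ \in\ V(-\Sigma_0,b_0)\otimes V(\Sigma_1,b_1),
\end{equation}
viewed as linear maps $V(\Sigma_0,b_0)\to V(\Sigma_1,b_1)$. They are well defined by Theorem~\ref{thm-inv}. Let $|\Sigma|_\cc$ be the image of $|\id_\Sigma|^\circ$.

\begin{thm}\label{thm-hqft}
The maps $|\xi|^\circ$ restrict to maps $|\xi|_\cc\colon|\Sigma_0|_\cc\to|\Sigma_1|_\cc$, and $|\cdot|_\cc$ is an HQFT with target $B\chi$. Its value on a closed $\chi$-manifold $(M,g)$ is $|M,g|_\cc$. Up to isomorphism, it does not depend on $I$.
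\end{thm}

\subsection{Proof of Theorem~\ref{thm-hqft}}
We first show that
\begin{equation}\label{eq-glue}
|\xi_1\xi_0|^\circ=|\xi_1|^\circ\,|\xi_0|^\circ
\end{equation}
for $\xi_0\colon\Sigma_0\to\Sigma$ and $\xi_1\colon\Sigma\to\Sigma_1$. Choose cellulations $K_0,K_1$ of the two cobordisms as in Section~\ref{sec-dual}. Their union $K$ is a cellulation of the composite. Apply Lemma~\ref{lem-refine} to the glued map, with $G$ the union of the graphs of $\Sigma_0,\Sigma,\Sigma_1$ and with $G'=K^{(1)}$. We may then compute both sides of \eqref{eq-glue} from one $K^{(1)}$-map.

An $I$-coloring of $K^*$ is a pair of $I$-colorings of $K_0^*$ and $K_1^*$ inducing the same coloring $b$ of $\Sigma$. The cells not in $\Sigma$ contribute equally to both sides. On the right, the 0-cells and 1-cells of $\Sigma$ are counted twice. The extra factor $\Delta^{-n(\Sigma)}\dim(b)$ is canceled by the coefficient in \eqref{eq-block} for $\xi_0$. Each 2-cell of $\Sigma$ gives two contraction vectors on the right. As both represent an identity map, composition contracts them to one, as on the left. This proves \eqref{eq-glue}.

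By \eqref{eq-glue}, each $|\id_\Sigma|^\circ$ is idempotent and $|\xi|^\circ=|\id_{\Sigma_1}|^\circ\,|\xi|^\circ$. So the restrictions $|\xi|_\cc$ exist and define a functor. The modules $|\Sigma|^\circ$ and the blocks \eqref{eq-block} are multiplicative under disjoint union, and $|\emptyset|^\circ=\kk$. Hence the images of the idempotents are multiplicative too, and the functor is strong monoidal. The symmetry of $\Sigma\sqcup\Sigma'$ is its cylinder with the outgoing components exchanged. It therefore acts as $|\id_{\Sigma\sqcup\Sigma'}|^\circ$ followed by the flip, so the functor is symmetric.

For $\Sigma_0=\Sigma_1=\emptyset$, the block \eqref{eq-block} is $|M,g|_\cc$. Finally, match two choices of $I$ by isomorphisms of degree 1. By Section~\ref{sec-color}, the induced isomorphisms of the modules $|\Sigma|^\circ$ commute with all the maps $|\xi|^\circ$. They are compatible with disjoint unions, so they give an isomorphism of HQFTs.\qed

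\end{document}
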